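\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Proof}{\noindent{\sc Proof.}\ }{\ \rule{1ex}{1ex}\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
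\newcommand{\wt}{\widetilde}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dlog}{\mathrm{dlog}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{{\bf Logarithmic Infinitesimal and Betti Cohomologies\\ with Coefficients, Absolute and Relative}\thanks{{\sl Key words}: Log Schemes, Log Crystals, Kato-Nakayama Space, Riemann-Hilbert Correspondence, Gauss-Manin Connection. {\sl AMS Classification}: 14F40, 14A21.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Betti cohomology of a singular scheme over $\C$ has two algebraic descriptions, one by Grothendieck's infinitesimal site \cite{Gr} and one by the De Rham complex of a smooth ambient scheme, completed along the given one \cite{Ha}. Chiarellotto and Fornasiero \cite{CF} carried both over to log geometry. For an fs log scheme $Y$ with an exact closed immersion into a log smooth $X$, they proved that
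\begin{equation}\label{cf}
H^\bullet(Y^{log}_{inf},\cO)\;\cong\;\mathbb H^\bullet(Y,\omega^\bullet_{X\hat|Y})\;\cong\;H^\bullet(Y^{log},\C),
\end{equation}
where $\tau\colon Y^{log}\to Y^{an}$ is the Kato-Nakayama space. In \eqref{cf} the log scheme is arbitrarily singular, but the coefficients are constant and the base is $\Spec\C$.

For smooth schemes, Deligne \cite{De} proved three theorems which go much further. Regular connections are equivalent to local systems (Existence), the equivalence preserves cohomology (Comparison), and direct images of regular connections are generically regular connections (Regularity). Their log analogues have been studied for \emph{ideally log smooth} spaces. In the analytic setting, Kato and Nakayama \cite{KN} treated unipotent local monodromy, and Illusie, Kato and Nakayama \cite{IKN} treated quasi-unipotent monodromy and log smooth direct images. Ogus \cite{Og} classified all coherent log connections by a category of graded sheaves on $Y^{log}$. Achinger \cite[Theorem 1.1]{Ach} then proved the algebraic Existence and Comparison Theorems for ideally log smooth log schemes. He also proved a Regularity Theorem for proper, log smooth, exact morphisms, assuming a conjecture on log semistable reduction \cite[Conjecture 4.21]{Ach}.

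Our aim is to prove all three theorems without any smoothness or properness hypothesis. We allow every fine log scheme such that
\begin{center}
(T)\quad the stalks of $M_Y^{gp}/\cO_Y^*$ are torsion free.
\end{center}
This includes all fs log schemes. The coefficients are the coherent crystals on the log infinitesimal site, which need not be locally free. To such a crystal $E$ we attach a graded sheaf $\V(E^{an})$, belonging to a category $L(Y^{an})$ of the kind introduced by Ogus. The first main result (Theorem \ref{main}) is: {\sl the functor $E\mapsto\V(E^{an})$ is an equivalence between regular crystals on $Y$ and $L(Y^{an})$, and for every regular crystal}
$$
H^\bullet(Y^{log}_{inf},E)\;\cong\;H^\bullet_{DR,log}(Y,E)\;\cong\;H^\bullet(Y^{log},\V(E^{an})_0).
$$
For $E=\cO$ the degree zero part $\V(E^{an})_0$ is the constant sheaf $\C$, and we recover \eqref{cf}.

The second main result (Theorem \ref{rel}) is: {\sl for an exact morphism $f\colon Y\to S$ with $S$ reduced or ideally log smooth, the relative infinitesimal cohomology of a regular crystal is, generically on $S$, a coherent regular connection, and it is computed by the direct images under $f^{log}$.} We deduce that \eqref{cf} holds for every fs log scheme over the standard log point, compatibly with monodromy (Corollary \ref{logpoint}). We also deduce that Achinger's Regularity Theorem holds unconditionally, and without exactness (Corollary \ref{regthm}).

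None of the hypotheses of the two main theorems can be omitted. Regularity is equivalent to the validity of the comparison after all strict base changes and twists (Theorem \ref{main}, (3)). Without (T), the isomorphism \eqref{cf} fails for a point. Without exactness or genericity, the relative cohomology can be infinite dimensional (Remarks \ref{sharp1} and \ref{sharp2}).

The main difficulty is that a crystal on a singular space is only a formal connection, with no reason to converge on the ambient space. In \S\ref{s1} we prove descent for blow-ups which do not modify the log structure. In \S\ref{s2} we use it to reduce to a weighted homogeneous situation, and we show that an analytic crystal and its cohomology are locally determined by their restriction to a point. In \S\ref{s3} we deduce the analytic correspondence. The algebraic theorem is proved in \S\ref{s4} and the relative one in \S\ref{s5}.

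Several ideas come from earlier work. The blow-up sequence for constant coefficients is due to Hartshorne \cite[II.4.4]{Ha}; see \cite{Bh} for a related use of the Hodge filtration, and \cite[\S6]{Guo} for crystals on rigid spaces. The contraction by an Euler vector field, the period sheaf and the graded sheaves are adapted from \cite{Og}. The definition of regularity, the use of canonical extensions and the test of algebraicity along strata are adapted from \cite{De} and \cite{Ach}. Adjoining logarithms to compute relative cohomology goes back to Steenbrink \cite{St}. We use neither \eqref{cf} nor the main theorems of \cite{Og} and \cite{Ach}.

\section*{Preliminaries}

{\bf Notations}: a {\sl log scheme} is a fine log scheme, separated and of finite type over $\C$. A {\sl log space} is a log scheme or a fine log analytic space. The word ``locally'' refers to the \'etale or to the classical topology, and points are closed points. We put $\ov M=M/\cO^*$ and $\Lambda=\ov M^{gp}\otimes\C$. Except in Remark \ref{sharp1}, the space $Y$ satisfies (T); its ambient spaces need not. Subspaces and blow-ups carry the inverse image log structure, and restrictions of a crystal are denoted by the same letter.

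Monoids $P$ are fine, with $P^{gp}$ free. We put $A_P=\Spec\C[P]$, with monomials $x^p$, and $P_\C=P^{gp}\otimes\C$, $\ft_P=\Hom(P^{gp},\C)$. If $P$ is sharp, $\fm\subset\C[P]$ is the ideal of the origin, and $\pt_P$ is the origin with its log structure. By (T), near any $y\in Y$ there is a {\sl neat} chart, that is, one with $P=\ov M_y$; it identifies $y$ with $\pt_P$. We often use the fact that the limit of a tower of acyclic complexes with surjective transition maps is acyclic.

\subsection{Crystals and Embeddings}

The site $(Y/S)^{log}_{inf}$ consists of the nilpotent exact closed immersions $U\hookrightarrow T$ over $S$, with $U$ \'etale over (or open in) $Y$. A {\sl crystal} is an $\cO$-module $E$ whose values $E_T$ are coherent and whose transition maps $g^*E_T\to E_{T'}$ are bijective. We omit $S$ when it is $\Spec\C$, and write $\Cr(Y)$ for the category of crystals.

An {\sl embedding} is an exact closed immersion $Y\hookrightarrow X$ with $X$ log smooth over $S$. Embeddings exist locally. We write $I$ for the ideal of $Y$, $Y_k$ for the subspace defined by $I^k$, and $\wh X=X\hat|Y$. We put $E_k=E_{Y_k}$ and $\wh E=\varprojlim E_k$. Let $\dlog t_j$ be a local basis of $\omega^1_{X/S}$. The log formal neighbourhood of the diagonal of $X$ has structure sheaf $\cO_X[[\eta_j]]$, where $\eta_j=\log(p_2^*t_j/p_1^*t_j)$ (\cite[(6.5)]{Ka}, \cite[\S3.2]{Sh}). Since $\wh X$ covers the final object of the topos, the Taylor formula $e\mapsto\sum_a\eta^a\nabla^a(e)/a!$ gives the usual description of crystals. They are the systems of coherent $\cO_{Y_k}$-modules with $E_{k+1}/I^k=E_k$, together with an integrable connection $E_{k+1}\to E_k\otimes\omega^1_{X/S}$. In particular crystals depend only on $Y_{red}$, and restriction to a closed subspace is completion along it.

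\subsection{Log Points and Regularity}

Let $\cC(P)$ be the category of finitely generated $\C[P]$-modules $W$ with a locally finite action of the abelian Lie algebra $\ft_P$ such that $\xi(x^pw)=x^p(\xi(p)+\xi)w$. Such a $W$ is the sum of its generalized eigenspaces $W_\lambda$, for {\sl weights} $\lambda\in P_\C$. It is a module with connection on $A_P$, so a morphism $Y\to A_P$ gives a crystal $E(W)$ on $Y$. For a finite dimensional $\ft_P$-module $N$, we write $E\otimes N$ for $E\otimes E(\C[P]\otimes N)$. Every $W$ is the cokernel of a map $\C[P]\otimes N_1\to\C[P]\otimes N_0$.

Let $R_\lambda=\Sym(P_\C)\,e^{-\lambda}$, a space of exponential polynomials on $\ft_P$ on which $\ft_P$ acts by differentiation, and let $R=\bigoplus_\lambda R_\lambda$. Each $R_\lambda$ is a union of finite dimensional submodules. For a locally finite $\ft_P$-module $W$, the polynomial Poincar\'e lemma gives
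\begin{equation}\label{R}
H^0(\ft_P,W\otimes R_\lambda)\cong W_\lambda,\qquad H^a(\ft_P,W\otimes R_\lambda)=0\quad(a>0).
\end{equation}
Here $w\in W_\lambda$ corresponds to the function $\xi\mapsto\exp(-\xi)w$.

\begin{lemma}\label{split}
Let $Z$ be smooth and connected, with trivial log structure, and let $P$ be sharp. For a crystal $E$ on $Z\times\pt_P\subset Z\times A_P$, the module $\wh E$ is the product of its generalized eigenspaces $E_\lambda$, and these are vector bundles with integrable connection on $Z$. Completion is an equivalence $\cC(P)\to\Cr(\pt_P)$.
\end{lemma}
\begin{Proof}
Each $E/\fm^kE$ is a coherent sheaf with connection on $Z$, hence a vector bundle, and $\ft_P$ acts by horizontal endomorphisms. A weight of $\fm^kE/\fm^{k+1}E$ is the sum of a weight of $E/\fm E$ and of $k$ nonzero elements of $P$. So a given weight occurs for finitely many $k$ only, which proves the first assertion. If $Z$ is a point, $\bigoplus E_\lambda$ is generated by homogeneous lifts of a basis of $E/\fm E$, and $E\mapsto\bigoplus E_\lambda$ is inverse to completion.
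\end{Proof}

\begin{definition}
A crystal $E$ on a log scheme $Y$ is {\bf regular} if, for every strict morphism $g\colon Z\times\pt_P\to Y$ with $Z$ smooth, the connection $g^*E/\fm g^*E$ on $Z$ is regular in the sense of Deligne.
\end{definition}

All the $(g^*E)_\lambda$ are then regular. By (T), any reduced subscheme of $Y$ has the form $Z\times\pt_P$ \'etale locally on a dense open subset. Changing this splitting adds to the connection a term $\sum N_i\,\dlog u_i$, with $u_i$ units and $N_i$ commuting horizontal endomorphisms, and this does not affect regularity. So, by (C1) below, regularity is local, and can be tested on curves or on the strata of a stratification. It is preserved by strict inverse images, quotients, tensor products and $E\mapsto E\otimes N$.

An ideally log smooth $Y$ is locally defined in a log smooth $X$ by a monomial ideal. Hence a coherent $\cO_Y$-module with integrable connection is a crystal, and for it the definition above is that of \cite{Ach}.

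\subsection{Classical Results}

Besides GAGA, Cartan's Theorems A and B, and resolution of singularities \cite{Hi,BM}, we use the following.

(C1) On smooth schemes, regular connections are stable under subquotients, extensions, tensor products and inverse images. Regularity can be tested on curves, or after a dominant base change. A horizontal analytic map between regular connections is algebraic \cite[II.4, II.5.9]{De}. A connection on a smooth affine curve is regular if its algebraic and analytic De Rham cohomologies agree, since their Euler characteristics differ by the sum of the irregularities \cite[II.6.21]{De}.

(C2) On schemes and on analytic spaces, completion along a closed subspace is exact on coherent sheaves, is given by $-\otimes\wh\cO$, and commutes with proper higher direct images (\cite[4.1.5]{EGA}, \cite[Chapter VI]{BS}).

(C3) Let $T_1\to T$ be a flat affine morphism of noetherian schemes which is an isomorphism over a closed subscheme $Z$. Then coherent sheaves on $T$ are equivalent to pairs of coherent sheaves on $T_1$ and on $T\smallsetminus Z$, with an isomorphism over $T_1\smallsetminus Z$ \cite[\S1]{MB}.

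\section{Log Infinitesimal and Log De Rham Cohomologies}\label{s1}

Let $u$ be the projection from the infinitesimal topos of $Y/S$ to the topos of $Y$, and put $\DR_{Y/S}(E)=Ru_*E$. The following statement is standard; we use the argument of \cite{BdJ}.

\begin{proposition}\label{infdr}
For any embedding, $\DR_{Y/S}(E)\cong\wh E\otimes\omega^\bullet_{X/S}$.
\end{proposition}
\begin{Proof}
Let $\wh X(\nu)$ be the log formal neighbourhood of $Y$ in the $(\nu+1)$-fold product of $X$ over $S$. Coherent sheaves are acyclic on affine or Stein open sets, so $Ru_*E$ is computed by the cosimplicial sheaf $E_{\wh X(\bullet)}$. Consider the double complex $E_{\wh X(\nu)}\otimes\omega^q_{X^{\nu+1}/S}$. For fixed $\nu$, it is obtained from the complex for $\nu=0$ by completed tensor product with the De Rham complex of a power series ring. So all the projections induce the same quasi-isomorphism, inverse to restriction to the diagonal. For fixed $q>0$ it is locally homotopic to zero. Indeed $\omega^1_{X^{\nu+1}/S}$ is locally a sum of copies of the free module on $\{0,\dots,\nu\}$, and this cosimplicial module is homotopic to zero. The two spectral sequences give the result.
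\end{Proof}

The log formal neighbourhood of any closed immersion into a log smooth space is locally that of an embedding \cite[(4.10), (5.8)]{Ka}. So we may take products of embeddings, and local embeddings give a simplicial embedding of the \v Cech nerve of a covering, as in \cite[(2.18)]{HK}. All our maps of complexes are functorial in the embedding, and are globalized in this way without further mention. In particular this defines $H^\bullet_{DR,log}(Y,E)$ for any $Y$, and identifies it with $H^\bullet(Y^{log}_{inf},E)$.

\begin{proposition}\label{descent}
Let $\pi\colon Y'\to Y$ be a strict projective morphism of log spaces over $S$, which is an isomorphism outside a closed subspace $Z\subset Y$. Put $Z'=\pi^{-1}Z$. For every crystal $E$ there is a distinguished triangle
$$
\DR_{Y/S}(E)\longrightarrow\DR_{Z/S}(E)\oplus R\pi_*\DR_{Y'/S}(E)\longrightarrow R\pi_*\DR_{Z'/S}(E)\stackrel{+1}{\longrightarrow}.
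$$
\end{proposition}
\begin{Proof}
We must show that a commutative square is homotopy cartesian, which is local on $Y$. Choose embeddings $Y\subset X$ and $Y'\subset X\times\mathbb P^n$, with ideals $I$ and $J$, and let $K$ and $K'$ be the complexes of Proposition \ref{infdr}. Filter them by $F^mK^q=I^{m-q}K^q$ and $F^mK'^q=J^{m-q}K'^q$. The graded pieces are bounded complexes of coherent sheaves on $Y$ and $Y'$, with linear differentials.

Near a point outside $Z$, lift the map $Y\cong Y'\to\mathbb P^n$ to $X$, and choose fibre coordinates $\eta_1,\dots,\eta_n$ such that $J=(I,\eta)$. There $\gr K'=\gr K\otimes_\C\Omega^\bullet_{\C[\eta]}$, with $\eta_i$ and $d\eta_i$ of filtration degree one, so $\gr K\to\gr K'$ is a quasi-isomorphism. Hence the cone of $\gr^mK\to R\pi_*\gr^mK'$ has coherent cohomology supported on $Z$. By (C2), this cone does not change when we complete $\gr^mK$ along $Z$ and $\gr^mK'$ along $Z'$. By induction on $m$, the square
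$$
\begin{matrix}
K/F^m&\longrightarrow&R\pi_*(K'/F^m)\\
\downarrow&&\downarrow\\
(K/F^m)^\wedge&\longrightarrow&R\pi_*(K'/F^m)^\wedge
\end{matrix}
$$
is homotopy cartesian. We take the derived limit over $m$. On affine or Stein open sets the terms of the four complexes are acyclic and the transition maps are surjective. So the limits are the complexes of Proposition \ref{infdr} for $Y$, $Y'$, $Z$ and $Z'$.
\end{Proof}

\section{Formal Log Poincar\'e Lemma with Coefficients}\label{s2}

In this section and the next, $Y$ is a log analytic space.

\begin{theorem}\label{local}
Let $y\in Y$, and let $P$ be a neat chart at $y$.\\
(1) For every crystal $E$, the map $\DR_Y(E)_y\to\DR_y(E|_y)$ is a quasi-isomorphism.\\
(2) Restriction to $y$ is an equivalence between germs of crystals at $y$ and $\Cr(y)\cong\cC(P)$, with inverse $W\mapsto E(W)$.
\end{theorem}

The analytic input is a form of Fuchs' convergence theorem. Let $\theta=\sum w_iz_i\partial/\partial z_i$ on $\C^N$, with integers $w_i\geq1$, and let $U$ be an open polydisc centred at $0$.

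\begin{lemma}\label{fuchs}
Let $\cF$ be a coherent sheaf on a neighbourhood of $\ov U$, with an operator $L$ such that $L(gs)=\theta(g)s+gL(s)$. Then $L$ induces a quasi-isomorphism of the complex $[\cF(U)\to\wh\cF_0]$ to itself.
\end{lemma}
\begin{Proof}
First let $\cF=\cO^a$ and $L=\theta+A$. For a polyradius $r$ put $\|\sum g_\nu z^\nu\|_r=\sum|g_\nu|r^\nu$. Choose an integer $k$ larger than the norm of $A$ for the polyradius of $U$. On series all of whose monomials have weight at least $k$, the operator $\theta^{-1}$ has norm at most $1/k$. So $L$ is bijective on formal series of this kind, and its inverse $\sum_j(-\theta^{-1}A)^j\theta^{-1}$ preserves those which converge on $U$. Thus $L$ is bijective on $\wh\cO_0^a/\cO(U)^a$.

In general, choose a surjection $\cO^a\to\cF$ near $\ov U$. Expressing $L$ of the generators in terms of the generators, we lift $L$ to an operator $\theta+A$. The kernel is coherent and stable. By iteration we get a free resolution of $\cF$ on $U$, each term of which is of the first kind. Sections on $U$ and completion at $0$ are exact functors, so the lemma follows.
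\end{Proof}

\begin{Proof} (of Theorem \ref{local})
(1) Suppose first that $Y$ is smooth, with coordinates $z_1,\dots,z_n$ at $y$ in which every $\alpha(p)$ is either zero or a unit times a monomial. The set $F=\{p:\alpha(p)\neq0\}$ is a face of $P$, and $P^{gp}/F^{gp}$ is free by (T). So homomorphisms on $F^{gp}$ extend to $P^{gp}$. After changing the chart by units, we have $\alpha(p)=z^{a(p)}$ for $p\in F$. The total degree $|a(p)|$ is positive on $F\smallsetminus0$. Extend it to $w\colon P^{gp}\to\Z$. Adding a large multiple of a form which vanishes on $F$ and is positive on $P\smallsetminus F$, we make $w$ positive on $P\smallsetminus 0$.

Embed $Y$ in $X=\C^n\times A_P$ by the graph of $\alpha$. The log vector field $\theta=\sum z_i\partial/\partial z_i+w$ preserves the ideal $I$, which is generated by the $x^p-z^{a(p)}$ for $p\in F$ and the $x^p$ for $p\notin F$. Generators of $P$ embed $X$ in some $\C^N$, where $\theta$ has the form considered in Lemma \ref{fuchs}. Fix a small polydisc $U$. We apply the lemma to the Lie derivative $L_\theta$ on $E_k\otimes\omega^q_X$, and pass to the limit over $k$; the transition maps are surjective. Filtering by $q$, we find that $L_\theta$ is bijective on the cohomology of the cone of
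$$
\Gamma(U,\wh E\otimes\omega_X^\bullet)\longrightarrow\DR_y(E|_y).
$$
But $L_\theta=\nabla\iota_\theta+\iota_\theta\nabla$ is homotopic to zero on this cone. So the cone is acyclic for all small $U$, which proves (1) in this case.

In general we use induction on $\dim Y$, and we may take $Y$ reduced. After shrinking $Y$, a finite sequence of blow-ups with nowhere dense centres leads to a space which is of the above type at every point. So it suffices to deduce (1) for $Y$ from (1) for $Y'$, $Z$ and $Z'$, in the situation of Proposition \ref{descent}. This is clear if $y\notin Z$. Let $y\in Z$. By hypothesis $\DR_{Y'}(E)|_{Z'}\to\DR_{Z'}(E)$ is a quasi-isomorphism. By proper base change and Proposition \ref{descent}, so is $\DR_Y(E)_y\to\DR_Z(E)_y$, and we apply (1) for $Z$.

(2) For any $W$ and $E$, germs of morphisms $E(W)\to E$ correspond bijectively to morphisms $\wh W\to E|_y$. Indeed a presentation of $W$ reduces us to $W=\C[P]\otimes N$, and then this is (1) in degree zero for $E\otimes N^\vee$. It remains to show that $\phi\colon E(W)\to E$ is an isomorphism near $y$ if $\phi|_y$ is one.

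Every $\phi_k$ is bijective on the stalk at $y$. After shrinking $Y$, the map $\phi_1$ is surjective, and hence so is $\gr_I\phi$. Embed $X$ in $\C^N$, and let $\Pi$ be a small closed polydisc centred at $y$. The ring $\cO(\Pi)$ is noetherian \cite{Fr}, and $\bigoplus_j\Gamma(\Pi,\gr^j_IE(W))$ is finitely generated over a polynomial ring over $\cO(\Pi)$. So the kernel of $\gr_I\phi$ is generated on $\Pi$ by finitely many sections. Their germs at $y$ vanish. Hence there is one neighbourhood of $y$ on which all the $\phi_k$ are bijective.
\end{Proof}

\section{The Complex $\cA\otimes\wh E\otimes\omega^\bullet_X$}\label{s3}

The map $\tau\colon Y^{log}\to Y$ is proper. Its fibre over $y$ is a torus with fundamental group $\Hom(\ov M_y^{gp},2\pi i\Z)$. We omit $\tau^{-1}$ when we pull sheaves back to $Y^{log}$.

A {\sl graded module} is a sheaf $V$ of $\C[\ov M]$-modules on $Y^{log}$ whose stalks are graded by those of $\Lambda$, the monomial $m\in\ov M$ having degree $m$. We require that a germ of degree $\lambda$ extend to a section of degree $\lambda$ at all nearby points. For a section $\lambda$ of $\Lambda$, the sections of degree $\lambda$ form a subsheaf $V_\lambda$. Morphisms preserve degrees. The following definition is modelled on \cite[\S3]{Og}.

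\begin{definition}
$L(Y)$ is the category of graded modules $V$ such that:\\
(a) locally on $Y^{log}$, $V$ has a finite presentation with homogeneous generators and relations;\\
(b) for $y\in Y$ and $\lambda\in\Lambda_y$, every $\gamma\in\pi_1(\tau^{-1}y)$ acts on the local system $(V|_{\tau^{-1}y})_\lambda$ with the single eigenvalue $e^{-\gamma(\lambda)}$.
\end{definition}

Fix an embedding. The sheaf $\cL$ of logarithms of sections of $M^{gp}_{\wh X}$ is an extension of $\ov M^{gp}$ by $\cO_{\wh X}$ on $Y^{log}$ \cite[(1.4)]{KN}. Let $\cL_\C$ be the push-out of $\cL\otimes_\Z\C$ along $\cO_{\wh X}\otimes_\Z\C\to\cO_{\wh X}$. It is an extension of $\Lambda$ by $\cO_{\wh X}$. Let $\cA$ be the $\cO_{\wh X}$-algebra generated by symbols $\ell$ and $e^\ell$, for $\ell\in\cL_\C$. The relations say that the first symbol is $\C$-linear in $\ell$, that $e^{\ell+\ell'}=e^\ell e^{\ell'}$, and that both have their usual meaning for $\ell\in\cO_{\wh X}$.

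We give $\ell$ degree zero, and we give $e^{-\ell}$ as degree the class of $\ell$ in $\Lambda$. The degree zero part $\cA_0$ is the sheaf $\cO^{log}_{X\hat|Y}$ of \cite{CF}. There is a connection on $\cA$ with $d\ell=\dlog m$ when $\ell$ is a logarithm of $m$, and $de^\ell=e^\ell d\ell$. For $m\in M$, the horizontal section $\alpha(m)e^{-\ell}$ depends only on the class of $m$ in $\ov M$. So
$$
\V(E)=\ker\bigl(\nabla\colon\cA\otimes\wh E\to\cA\otimes\wh E\otimes\omega^1_X\bigr)
$$
is a graded module.

\begin{theorem}\label{analytic}
(1) The complex $\cA\otimes\wh E\otimes\omega^\bullet_X$ is a resolution of $\V(E)$. The sheaf $\V(E)$ is independent of the embedding, and its formation commutes with strict inverse images.\\
(2) The functor $\V$ is an equivalence $\Cr(Y)\to L(Y)$.\\
(3) The map $\DR_Y(E)\to R\tau_*(\cA_0\otimes\wh E\otimes\omega_X^\bullet)\cong R\tau_*\V(E)_0$ is a quasi-isomorphism.
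\end{theorem}
\begin{Proof}
(1) Let $\tilde y\in\tau^{-1}y$. Choose a neat chart $P$ at $y$ and a logarithm $\ell\colon P^{gp}\to\cL$ of it near $\tilde y$. Then $\cA_{\tilde y}=\cO_{\wh X,y}\otimes_\C R$. The stalk of our complex is therefore the colimit of the $\DR_Y(E\otimes N)_y$, over the finite dimensional submodules $N\subset R$. Write $E|_y=\wh W$. By Theorem \ref{local}, the cohomology of $\DR_Y(E\otimes N)_y$ is $H^\bullet(\ft_P,\wh W\otimes N)$. This equals $H^\bullet(\ft_P,W\otimes N)$, because only the weight zero contributes. By \eqref{R}, the stalk is a resolution of
\begin{equation}\label{stalk}
\V(E)_{\tilde y}\cong W.
\end{equation}
This depends only on $E|_y$, and the other assertions follow. We also see that $\V$ is right exact and that $\V(\cO)=\C[\ov M]$.

(2) Regard $\ell$ as a section of $\ft_P\otimes\cL_\C$. For $w\in W_\lambda$, the section $\sigma(w)=\exp(-\ell)w$ of $\cA\otimes\wh{E(W)}$ is $e^{-\ell(\lambda)}$ times a polynomial in $\ell$. It is horizontal of degree $\lambda$. Wherever $\ell$ is defined, we obtain a map
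\begin{equation}\label{model}
\sigma\colon\C[\ov M]\otimes_{\C[P]}W\longrightarrow\V(E(W)).
\end{equation}
It is bijective. By right exactness it suffices to see this for $W=\C[P]\otimes N$. Then $\sigma(N)$ gives a horizontal basis over $\cA$, and we are reduced to $\V(\cO)=\C[\ov M]$. Every crystal is locally some $E(W)$, so $\V(E)$ satisfies (a). A loop $\gamma$ changes $\ell$ into $\ell+\gamma$, so it acts on \eqref{stalk} by $\exp(-\gamma)$. This gives (b).

An object of $L(y)$ is a finitely generated graded $\C[P]$-module with a linear action of $\pi_1(\tau^{-1}y)$ satisfying (b). Taking logarithms of the unipotent parts, we see that $\V\colon\Cr(y)\to L(y)$ is an equivalence. By (a), the sheaf $\mathcal Hom(V,V')$ commutes with restriction to $\tau^{-1}y$. Since $\tau$ is proper, restriction from germs of objects of $L(Y)$ at $y$ to $L(y)$ is fully faithful. With Theorem \ref{local}, (2), this shows that $\V$ is an equivalence on germs at every point. It is a morphism of stacks on $Y$, hence an equivalence.

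(3) By proper base change and Theorem \ref{local}, (1), we may take $Y=\pt_P$ and $E=\wh W$. Both sides take short exact sequences to triangles, and vanish when $W_0=0$. As $(\fm^kW)_0=0$ for large $k$, we are reduced to the trivial module $W=\C$. The complex $\C[\ell]\otimes\bigwedge^\bullet P_\C$ maps to the $C^\infty$ De Rham complex of the torus $Y^{log}$ by $\ell(p)\mapsto i\arg p$, and both resolve $\C$. So our map is the inclusion of the invariant forms on a torus, which is a quasi-isomorphism.
\end{Proof}

For a finite dimensional module $N$, the sections $\sigma(N)$ form a local system $\mathcal N$ with monodromy $\exp(-\gamma)$, and $\V(E\otimes N)=\V(E)\otimes\mathcal N$. This holds for any morphism $Y\to A_P$, whether or not it is a chart.

\section{Log De Rham and Log Betti Cohomologies}\label{s4}

\begin{theorem}\label{main}
Let $Y$ be a log scheme satisfying {\rm (T)}.\\
(1) The functors $E\mapsto E^{an}\mapsto\V(E^{an})$ are equivalences between the category of regular crystals on $Y$, $\Cr(Y^{an})$ and $L(Y^{an})$.\\
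(2) For a regular crystal $E$ there are natural isomorphisms of finite dimensional spaces
$$
H^n(Y^{log}_{inf},E)\cong H^n_{DR,log}(Y,E)\cong H^n_{DR,log}(Y^{an},E^{an})\cong H^n(Y^{log},\V(E^{an})_0).
$$
(3) A crystal $E$ is regular if and only if, for every strict $g\colon Y'\to Y$ and every regular crystal $E'$ on $Y'$, the algebraic and analytic cohomologies of $g^*E\otimes E'$ agree under the natural map.
\end{theorem}

We first prove full faithfulness, and then treat a special class of log schemes, which can be compactified.

\begin{lemma}\label{algebraic}
Let $\cF$ be a coherent sheaf on a scheme $T$ of finite type, and let $s$ be a section of $\cF^{an}$. Suppose that every irreducible closed subset of $T$ has a dense open subset on all of whose infinitesimal neighbourhoods $s$ is algebraic. Then $s$ is algebraic.
\end{lemma}
\begin{Proof}
We may take $T$ affine. Analytification is exact and faithful. So, for $\cF\subset\cG$, a section of $\cF^{an}$ which is algebraic in $\cG$ is algebraic in $\cF$. By primary decomposition, we may therefore assume that $\cF$ has a single associated prime $\fp$. A power of $\fp$ kills $\cF$, so $s$ is algebraic on $\{g\neq0\}$ for some $g\notin\fp$. As $g$ is injective on $\cF$ and on $\cF^{an}$, some $g^ms$ is algebraic on $T$. We conclude by the first remark, applied to $g^m\cF\subset\cF$.
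\end{Proof}

\begin{proposition}\label{ff}
The functor $E\mapsto E^{an}$ is fully faithful on regular crystals.
\end{proposition}
\begin{Proof}
Let $\phi\colon E^{an}\to E'^{an}$. If $Y=Z\times\pt_P$ with $Z$ smooth, then $\phi$ induces horizontal maps between the regular connections $E/\fm^kE$ and $E'/\fm^kE'$, and these are algebraic by (C1). In general the question is local, so we may assume that $Y$ has a chart and an embedding. Every integral subscheme then has a dense open subset of the form $Z\times\pt_P$. By Lemma \ref{algebraic}, each $\phi_k$ takes algebraic sections to algebraic sections.
\end{Proof}

\begin{lemma}\label{proper}
Every crystal on a proper log scheme $Y$ is regular.
\end{lemma}
\begin{Proof}
A strict map $C\times\pt_P\to Y$, with $C$ a smooth curve, extends to a strict map from the smooth compactification $\ov C$, endowed with the inverse image log structure. The value of the crystal on $\ov C$ is a coherent sheaf with a connection with values in $\omega^1_{\ov C}$. The projection $\omega^1_{C\times\pt_P}\to\Omega^1_C$ sends the local generators $\dlog m$ of $\omega^1_{\ov C}$ to forms $\dlog u$, where $u$ is an algebraic unit on a punctured neighbourhood. So the connection on $C$ has a lattice with logarithmic poles.
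\end{Proof}

\subsection{Monomial Log Schemes}

We call $Y$ {\sl monomial} if its underlying scheme is $\ov Y\smallsetminus D$, with $\ov Y$ smooth, connected and projective and $D+D'$ a simple normal crossing divisor, and if it has a chart $\alpha\colon P\to\cO(Y)$ for which each $\alpha(p)$ is either zero or invertible outside $D'$.

Any log scheme has an \'etale covering whose \v Cech nerve consists of affine log schemes with a chart. A reduced quasi-projective log scheme with a chart becomes a disjoint union of monomial ones after finitely many blow-ups with nowhere dense centres. If it maps to a projective scheme, we can arrange that this map extends to the $\ov Y$. So, by induction on the dimension, a property holds in general if it holds in the monomial case, is \'etale local, and passes from $Y'$, $Z$, $Z'$ to $Y$ for such a blow-up. We call this {\sl d\'evissage}.

Let $Y$ be monomial, and put $F=\{p:\alpha(p)\neq0\}$. For $p\in F$ write $\mathrm{div}\,\alpha(p)=D'_p-D_p$, with $D_p$ supported on $D$ and $D'_p\geq0$ supported on $D'$. Since $P^{gp}/F^{gp}$ is free, $p\mapsto D_p$ extends to a homomorphism from $P^{gp}$ to the divisors supported on $D$. Put
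$$
\ov X=\Spec_{\ov Y}\ \bigoplus_{p\in P}\cO(-D_p)\,x^p .
$$
Local equations $g_p$ of $D_p$, multiplicative in $p$, identify $\ov X$ with $\ov Y\times A_P$. We give it the product of the log structures defined by $D$ and by $P$. This does not depend on the $g_p$, and $\ov X$ is log smooth. The rule $x^p\mapsto\alpha(p)$ defines a section $\ov Y\subset\ov X$. We give $\ov Y$ the induced log structure, so that $j\colon Y\hookrightarrow\ov Y$ is strict.

Choose local coordinates adapted to $D+D'$, with $D=\{z_1\cdots z_r=0\}$. Absorbing units in the $g_p$, we may assume that each $g_p\alpha(p)$, for $p\in F$, is a monomial in the equations of $D'$. Then $\ov Y\subset\ov X$ is \'etale locally a product
\begin{equation}\label{product}
(Y^0\subset X^0)\times A_{\N^r},
\end{equation}
where $z_1,\dots,z_r$ are the coordinates of $A_{\N^r}$. In particular $\ov Y$ satisfies (T). At the centre $y$ of the coordinates we have a decomposition $\ov M_y=P_y\oplus\N^r$, which is independent of the choices.

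Put $\Sigma=\{0\leq\mathrm{Re}<1\}\subset\C$. A crystal on $\ov Y^{an}$ is {\sl adapted} if, at each $y$, the corresponding object of $\cC(P_y\oplus\N^r)$ has the form $W^0\otimes\C[z_1,\dots,z_r]$, where $z_i\partial/\partial z_i$ acts on $W^0\in\cC(P_y)$ by commuting endomorphisms $N_i$ with eigenvalues in $\Sigma$. By Theorem \ref{local}, (2), an adapted crystal is locally, for any decomposition \eqref{product}, of the form
\begin{equation}\label{adapted}
\Bigl(\mathrm{pr}^*\cE^0,\ \ \nabla^0+\sum_iN_i\,\dlog z_i\Bigr).
\end{equation}
Here $\cE^0$ is a crystal on $Y^0$, and the $N_i$ are commuting endomorphisms killed by a polynomial with roots in $\Sigma$. Conversely, \eqref{adapted} is adapted at all its points.

\begin{proposition}\label{monomial}
Let $Y$ be monomial.\\
(1) Every crystal $\cE$ on $Y^{an}$ is the restriction of $\ov E^{an}$, for a crystal $\ov E$ on $\ov Y$ with $\ov E^{an}$ adapted.\\
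(2) For such an $\ov E$, the map $\DR_{\ov Y}(\ov E)\to Rj_*\DR_Y(\ov E)$ is a quasi-isomorphism, and so is its analytic analogue.
\end{proposition}
\begin{Proof}
(1) For a smooth morphism of analytic spaces, coherent sheaves with integrable relative connection are equivalent to relative local systems \cite[I.2.23]{De}. Apply this to the projections $Y^0_k\times(\Delta^*)^r\to Y^0_k$. We find that crystals on $Y^0\times(\Delta^*)^r$ are equivalent to crystals $\cE^0$ on $Y^0$ with $r$ commuting automorphisms $T_i$. The germ of $\cE^0$ at a point has a finite dimensional algebra of endomorphisms, by Theorem \ref{local}, (2). So locally there are unique $N_i$ with eigenvalues in $\Sigma$ and $\exp(-2\pi\sqrt{-1}N_i)=T_i$, and they are polynomials in the $T_i$. Then \eqref{adapted} is a local adapted extension of $\cE$.

A morphism commuting with the $T_i$ commutes with the $N_i$. Also, \eqref{adapted} has no nonzero sections supported on $D$. So restriction to the complement of $D$ is locally fully faithful on adapted crystals, and the local extensions glue to a crystal $\ov\cE$. The schemes $\ov Y_k$ are projective. By GAGA the sheaves $\ov\cE_k$ and their transition maps are algebraic. So is the connection, since a first order differential operator is a linear map on the sheaf of first jets.

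(2) Let $U$ be a small affine \'etale neighbourhood, or a small polydisc, on which we have \eqref{product}. Put $U_i=U\smallsetminus\{z_1\cdots z_i=0\}$ and $\cF=\ov E_k\otimes\omega^q_{\ov X}$. The vector field $z_i\partial/\partial z_i$ preserves $I$, so its Lie derivative $L_i$ acts on $\cF$. We claim that $L_i$ is bijective on $\cF(U_i)/\cF(U_{i-1})$.

In the analytic case this quotient consists of the principal parts $\sum_{\nu<0}s_\nu z_i^\nu$, and by \eqref{adapted} $L_i$ acts on $s_\nu$ by $\nu+N_i$. The inverse of $\nu+N_i$ is a polynomial in $N_i$ of bounded degree, with coefficients bounded in $\nu$. The claim follows. In the algebraic case we filter by the order of the pole. On $z_i^\nu\cF/z_i^{\nu+1}\cF$, for $\nu<0$, the operator $L_i$ is $\cO$-linear, and it is bijective because its analytification is.

We pass to the limit over $k$. Since $L_i$ is homotopic to zero, restriction from $U_{i-1}$ to $U_i$ is a quasi-isomorphism of completed De Rham complexes. All the $U_i$ are affine or Stein, so (2) follows.
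\end{Proof}

\subsection{Proof of the Main Theorem}

\begin{Proof} (of Theorem \ref{main})
(1) By Theorem \ref{analytic} and Proposition \ref{ff}, it remains to show that every crystal $\cE$ on $Y^{an}$ comes from a regular crystal. This is local, by Proposition \ref{ff}. It holds in the monomial case, by Proposition \ref{monomial} and Lemma \ref{proper}. By d\'evissage we may assume that $\cE$ comes from regular crystals $E'$ on a blow-up $Y'$ of $Y$ and $E''$ on its centre $Z$. Their identification on $Z'$ is algebraic, by Proposition \ref{ff}. We may also assume that $Y$ is affine and embedded.

Fix $k$, and put $T=Y_k=\Spec A$. Let $\wh A$ be the completion of $A$ along $Z$, and let $\pi\colon T'\to T$ be the blow-up of $Z$ in $T$. Then $T'$ is a nilpotent thickening of $Y'$. So $E'$ gives a coherent sheaf $\cF'$ on $T'$, while $E''$ gives a finite $\wh A$-module. Their inverse images on the completion of $T'$ along $Z'$ are identified. By Grothendieck's existence theorem \cite[5.1.4]{EGA}, they are identified on $T'\otimes_A\wh A$. By (C3) for $T$, the $\wh A$-module and $\cF'|_{T\smallsetminus Z}$ glue to a coherent sheaf $E_k$ on $T$. By (C3) for $T'$ we have $\pi^*E_k\cong\cF'$.

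For any coherent $\cG$ on $T^{an}$, the kernel and cokernel of $\cG\to\pi_*\pi^*\cG$ are supported on $Z$. So (C2) gives
$$
\cG=\pi_*\pi^*\cG\times_{\pi_*(\pi^*\cG)^\wedge}\cG^\wedge ,
$$
the completions being taken along $Z$ and $Z'$. Applying this to $E_k^{an}$ and to $\cE_k$, we obtain $E_k^{an}\cong\cE_k$, compatibly with the given identifications outside $Z$ and along $Z$. By Lemma \ref{algebraic}, the transition maps and the connection of $\cE$ take algebraic sections to algebraic sections. So the $E_k$ form a crystal $E$ with $E^{an}\cong\cE$. It is regular on $Z$ and on $Y\smallsetminus Z$, hence regular.

(2) The first and third isomorphisms are Proposition \ref{infdr} and Theorem \ref{analytic}, (3). For the second, Proposition \ref{descent} holds both algebraically and analytically, so by d\'evissage we may take $Y$ monomial. By (1) and Proposition \ref{monomial}, $E$ is the restriction of a crystal $\ov E$ on $\ov Y$ which has the same algebraic and the same analytic cohomology as $E$. For $\ov E$ we apply GAGA to each $\ov E_k\otimes\omega^q_{\ov X}$, take the derived limit over $k$, and filter by $q$.

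Finally, stratify $Y$ algebraically so that the strata are locally of the form $Z\times\pt_P$. Over a stratum, $\tau$ is a torus bundle, and $\V(E^{an})_0$ is a local system of finite rank by \eqref{model}. So $R\tau_*\V(E^{an})_0$ is algebraically constructible, and its cohomology is finite dimensional.

(3) One implication follows from (2). For the other, let $Y'=C\times\pt_P$ with $C$ a smooth affine curve, and let $E'=\cO\otimes N$ for finite dimensional $N\subset R_\lambda$. By Lemma \ref{split} and \eqref{R}, the colimit over $N$ of the cohomology of $g^*E\otimes N$ is the De Rham cohomology of $(g^*E)_\lambda$ on $C$. This holds both algebraically and analytically. By (C1) every $(g^*E)_\lambda$ is regular, and hence so is $g^*E/\fm g^*E$.
\end{Proof}

\begin{remark}\label{sharp1}
{\rm Let $Y$ be a fine log scheme which does not satisfy (T) at $y$, and let $d>1$ be the order of the torsion subgroup of $P^{gp}$, where $P=\ov M_y$. An example is $P=\langle a,b\mid2a=2b\rangle$. Since $P$ is sharp, it contains no nonzero torsion element, so $H^0(y^{log}_{inf},\cO)=\C[[P]]^{\ft_P}=\C$. But $y^{log}$ has $d$ connected components. Thus \eqref{cf} holds for all closed subschemes of a fine log scheme if and only if (T) holds.}
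\end{remark}

\section{Relative Log De Rham and Log Betti Cohomologies}\label{s5}

Let $B$ be a smooth connected scheme with trivial log structure. Let $Q$ be sharp, and let $K\subset Q$ be a proper ideal with finite complement. We take as base
$$
S=B\times\Spec\bigl(\C[Q]/(K)\bigr).
$$
Any reduced log scheme satisfying (T), and any ideally log smooth fs log scheme, has this form \'etale locally on a dense open subset. The case where $B$ is a point includes the log points $\pt_Q$.

Let $f\colon Y\to S$ be a morphism and $E\in\Cr(Y)$. Put $G^n=R^nf_*\DR_{Y/S}(E)$ and $E_K=E\otimes E(\C[Q]/(K))$. Locally $Y$ embeds in an $X$ which is log smooth over $B\times A_Q$, and by Proposition \ref{infdr}
$$
\DR_{Y/S}(E)=\wh{E_K}\otimes\omega^\bullet_{X/B\times A_Q}.
$$
Filter the absolute complex of $E_K$ by forms coming from the base \cite{KO}. This endows the $\cO_B$-module $G^n$ with its Gauss-Manin connection, which consists of an integrable connection along $B$ and a horizontal action of $\ft_Q$. The triangle of Proposition \ref{descent} respects these structures, since it comes from a square of filtered complexes.

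On the topological side $S^{log}=B^{an}\times\mathbb T$, where $\mathbb T$ is a torus with fundamental group $\Gamma=\Hom(Q^{gp},2\pi i\Z)\subset\ft_Q$. As in \cite{AO}, let $\wt Y$ be the inverse image under $Y^{log}\to\mathbb T$ of the universal cover $\wt{\mathbb T}$, and let $\tilde f\colon\wt Y\to B^{an}$ be the projection. For a $\Gamma$-module $H$, let $H^{(\lambda)}$ be the generalized eigenspace of the character $\gamma\mapsto e^{-\gamma(\lambda)}$.

\begin{theorem}\label{rel}
Let $f\colon Y\to S$ be exact, and let $n\geq0$. There is a dense open subset $U\subset B$, depending only on $f$ and $n$, over which the following holds for every regular crystal $E$.\\
(1) $G^n$ is a vector bundle with regular connection. It is the direct sum of finitely many generalized eigenspaces $G^n_\lambda$ of $\ft_Q$.\\
(2) Put $V=\V(E_K^{an})$. For every $\lambda\in Q_\C$ there is a natural isomorphism
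$$
(G^{n,an}_\lambda)^\nabla\cong(R^n\tilde f_*V_\lambda)^{(\lambda)},
$$
under which the action of $\gamma\in\Gamma$ corresponds to $\exp(-\gamma)$.
\end{theorem}

We need two preliminary results. The first is the case $Q=0$, and the second is a finiteness statement for the residues.

\begin{proposition}\label{smoothbase}
Let $f\colon Y\to B$ be any morphism, and let $n\geq0$. There is a dense open $U\subset B$ such that, for all regular $E$ and all $b\leq n$, the sheaf $G^b_B(E)=R^bf_*\DR_{Y/B}(E)$ is on $U$ a vector bundle with regular connection. Its analytic horizontal sections form the sheaf $R^b(f\tau)_*\V(E^{an})_0$.
\end{proposition}
\begin{Proof}
Put $G^b_{an}=R^bf^{an}_*\DR_{Y^{an}/B^{an}}(E^{an})$. It suffices to show that, on $U$, $G^b_B(E)$ is coherent and regular and $G^b_B(E)^{an}\to G^b_{an}$ is bijective. Indeed, the spectral sequence $\Omega^a_B\otimes G^b_{an}\Rightarrow R^{a+b}f^{an}_*\DR_{Y^{an}}(E^{an})$, the classical Poincar\'e lemma and Theorem \ref{analytic}, (3) then give the last assertion. These three properties pass through long exact sequences and spectral sequences. For a given $n$, d\'evissage involves finitely many log schemes, which are independent of $E$. So we may assume that $B$ is affine and $Y$ is monomial, and that $f$ extends to a map from $\ov Y$ to a projective closure of $B$.

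We shrink $B$ and restrict $\ov Y$ to it. By generic smoothness, we may then assume that $\ov Y\to B$ is smooth and projective and that $D+D'$ has relative normal crossings. We can include local coordinates of $B$ among the coordinates used in \eqref{product}. Then $\ov Y\subset\ov X$ is \'etale locally a product with $B$, and the fields $z_i\partial/\partial z_i$ are vertical. So the proof of Proposition \ref{monomial}, (2) applies to the relative complexes, and we may replace $(Y,E)$ by $(\ov Y,\ov E)$.

Let $C_k$ be the quotient of $\wh{\ov E}\otimes\omega^\bullet_{\ov X/B}$ by the differential graded submodule generated by $I^k$ and $d(I^k)$. It is a bounded complex of coherent sheaves on $\ov Y_k$, and $\varprojlim C_k=\DR_{\ov Y/B}(\ov E)$. Because of the local product structure, the corresponding quotient of the absolute complex has graded pieces $\Omega^a_B\otimes C_k[-a]$. Hence the coherent sheaves $G^b_k=R^bf_*C_k$ carry compatible integrable connections, and are vector bundles. By Theorem \ref{local}, (2), $\ov E^{an}$ is locally an inverse image from a fibre, so the terms of $C_k$ are flat over $B$. It follows that $G^b_k$ commutes with restriction to points and curves of $B$. By properness it commutes with analytification.

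For $s\in B$, the limit of the fibres $G_k^b(s)$ is $H^b_{DR,log}(\ov Y_s,\ov E)$. This is finite dimensional by Lemma \ref{proper} and Theorem \ref{main}. A tower of finite dimensional spaces with finite dimensional limit is pro-isomorphic to that limit. The fibre functor is exact and faithful on connections, so the tower $(G^b_k)_k$ is pro-isomorphic to a single vector bundle with connection $G^b$. Taking derived limits, we get $G^b_B(\ov E)=G^b$ and $G^b_{an}=G^{b,an}$, and the same holds after restriction to a curve.

Let $C\subset B$ be a smooth affine curve. There are exact sequences
$$
0\to H^1_{DR}(C,G^{b-1})\to H^b_{DR,log}(\ov Y_C,\ov E)\to H^0_{DR}(C,G^b)\to0,
$$
which map to their analytic analogues. The middle maps are bijective by Theorem \ref{main}, and the right hand maps are injective. So all the maps are bijective, for all $b$. By (C1), $G^b$ is regular.
\end{Proof}

\begin{proposition}\label{finite}
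If $f\colon Y\to S$ is exact, then for any crystal $E$ each $G^n$ is killed by an ideal of finite codimension in $\Sym\ft_Q$.
\end{proposition}
\begin{Proof}
We replace $E$ by $E_K$ and use induction on $\dim Y$. By \'etale descent, and by Proposition \ref{descent} for the disjoint union of the irreducible components, we may assume that $Y$ is affine and integral. We may also assume that $f$ has a chart $Q\to P$ with $Q^{gp}\to P^{gp}$ injective. Embed $Y$ in $X=\mathbb A^N\times B\times A_P$. We regard $\wh E$ as a finite module over the noetherian ring $\cO(\wh X)$.

Let $F=\{p:\alpha(p)\neq0\}$, and let $\phi$ be the sum of a set of generators of $F$. The submodule of $\wh E$ killed by powers of $x^\phi$ is a subcrystal. It is complete along the proper closed subscheme $\{\alpha(\phi)=0\}$, so it satisfies the proposition by induction. We may therefore assume that $x^p$ is injective on $\wh E$ for all $p\in F$.

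Put $\ov P=P/F$, the generic stalk of $\ov M_Y$. Exactness says that $Q^{gp}\subset\ov P^{gp}$ and $Q=Q^{gp}\cap\ov P$. So $\fs=\ft_{\ov P}\subset\ft_P$ maps onto $\ft_Q$; let $\fs_0$ be the kernel. The log vector fields in $\fs$ act on the relative complex by Lie derivatives. This action induces the Gauss-Manin action, and the elements of $\fs_0$ act by maps homotopic to zero.

Let $\fp\subset I$ be the ideal generated by the $x^p$ with $p\notin F$. The $\fp^j\wh E$ are subcrystals, and $\wh E$ is $\fp$-adically complete. Since $\fs$ maps $\cO_X$ into $\fp$, it acts linearly on $\wh E/\fp\wh E$. By Theorem \ref{local}, (2), the completion of $\wh E$ at any point is generated by a finite dimensional $\fs$-stable subspace. So an ideal of finite codimension in $\Sym\fs$ kills $\wh E/\fp\wh E$ in a Zariski neighbourhood of that point. By quasi-compactness, one such ideal works everywhere. Let $\Xi$ be the resulting finite set of weights.

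Each $\fp^j\wh E/\fp^{j+1}\wh E$ is then also killed by an ideal of finite codimension. Its weights have the form $\mu+\ov p$, where $\mu\in\Xi$, the element $p$ is a sum of $j$ elements of $P\smallsetminus F$, and $x^p\wh E\neq0$. The last condition implies $\ov p\notin K+\ov P$, because $K$ kills $\wh E$ and $F$ acts injectively.

We claim that only finitely many $\ov p\in\ov P\smallsetminus(K+\ov P)$ satisfy $\mu+\ov p\in Q_\C$. If not, infinitely many are congruent modulo $Q^{gp}$, as $Q^{gp}$ has finite index in $\ov P^{gp}\cap Q_\C$. By Dickson's lemma we can choose among them distinct $\ov p_1,\ov p_2,\dots$ with $\ov p_i-\ov p_1\in\ov P$. By exactness these differences lie in $Q$. One of them lies in $K$, which is a contradiction.

Since $\ov P$ is sharp, it follows that for large $j$ no weight of $\fp^j\wh E/\fp^{j+1}\wh E$ lies in $Q_\C=\fs_0^\perp$. On each of its weight spaces some element of $\fs_0$ acts bijectively, so its relative complex is acyclic. By completeness, $\DR_{Y/S}(E)\cong\DR_{Y/S}(E/\fp^jE)$ for large $j$. The last complex is killed by an ideal of finite codimension in $\Sym\fs$.
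\end{Proof}

\begin{Proof} (of Theorem \ref{rel})
Take $U$ as in Proposition \ref{smoothbase} for $Y\to B$, and work over $U$. For a finite dimensional $\ft_Q$-module $N$, the crystal $E_K\otimes N$ is regular. The filtration by forms coming from $A_Q$ gives a spectral sequence of modules with connection
\begin{equation}\label{ss}
E_2^{ab}=H^a(\ft_Q,G^b\otimes N)\Longrightarrow G_B^{a+b}(E_K\otimes N).
\end{equation}

(1) By Proposition \ref{finite}, each $G^b$ is a finite sum of generalized eigenspaces. We pass to the colimit over $N\subset R_\lambda$ in \eqref{ss}. By \eqref{R} we get
\begin{equation}\label{colim}
G^b_\lambda\cong\varinjlim_NG^b_B(E_K\otimes N).
\end{equation}
So, for $b\leq n$, $G^b_\lambda$ is a filtered colimit of regular connections, and in particular quasi-coherent. We show by induction on $b$ that it is coherent. Take $N=\C e^{-\lambda}$ in \eqref{ss}. The rows below $b$ and the abutment in degree $b$ are coherent, hence so is $E_2^{0b}$. This is the subsheaf of $G^b_\lambda$ killed by the maximal ideal of $\lambda$ in $\Sym\ft_Q$. A power of that ideal kills $G^b_\lambda$, so $G^b_\lambda$ is coherent. It is then a quotient of one term of \eqref{colim}, hence regular.

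(2) For $N\subset R_\lambda$ we have $\V(E^{an}_K\otimes N)_0=V_\lambda\otimes\mathcal N$. So \eqref{colim} and Proposition \ref{smoothbase} give
$$
(G^{n,an}_\lambda)^\nabla\cong\varinjlim_NR^n(f\tau)_*(V_\lambda\otimes\mathcal N).
$$
Put $H^b=R^b\tilde f_*V_\lambda$. The covering $\wt Y\to Y^{log}$ gives a spectral sequence which converges to this colimit. Its $E_2$ term is $H^a(\Gamma,H^b\otimes R_\lambda)$, where $\gamma$ acts on $R_\lambda$ by $\exp(-\gamma)$.

We check that $\Gamma$ acts locally finitely on $H^b$. By exactness, $\pi_1(\tau^{-1}y)$ has an image $\Gamma_y$ of finite index in $\Gamma$, for every $y$. The map $\wt Y\to Y^{an}\times\wt{\mathbb T}$ is proper. The derived direct image of $V_\lambda$ under it has locally constant cohomology on each $\{y\}\times\wt{\mathbb T}$. So it is the inverse image of the direct image $\Psi$ of $V_\lambda$ on $Y^{an}$ \cite[2.7.8]{KS}, and $\Psi_y=R\Gamma(\wt Y_y,V_\lambda)$. The cohomology of $\Psi_y$ is finite dimensional, and by condition (b) each $\gamma\in\Gamma_y$ acts on it with the single eigenvalue $e^{-\gamma(\lambda)}$. The dimension and the index $[\Gamma:\Gamma_y]$ are bounded, since they are constant along an algebraic stratification. So one ideal of finite codimension in $\C[\Gamma]$ kills all the cohomology sheaves of $\Psi$, and a power of it kills $H^b$.

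As in \eqref{R}, it follows that $H^a(\Gamma,H^b\otimes R_\lambda)$ is $(H^b)^{(\lambda)}$ for $a=0$, and vanishes for $a>0$. This gives the isomorphism. It is compatible with the action of $\ft_Q$ on the factor $R_\lambda$. On $(G^n\otimes R_\lambda)^{\ft_Q}$ we have $\xi\otimes1=-1\otimes\xi$, and on $(H^n\otimes R_\lambda)^\Gamma$ we have $\gamma\otimes1=1\otimes\exp(\gamma)$. This proves the last assertion.
\end{Proof}

\begin{corollary}\label{logpoint}
Let $Y$ be any fs log scheme over the standard log point $S=\pt_\N$. Then
$$
H^n((Y/S)^{log}_{inf},\cO)\cong H^n(\wt Y,\C).
$$
The Gauss-Manin residue $\rho$ has its eigenvalues in $\mathbb Q\cap[0,1)$, and the monodromy corresponds to $\exp(-2\pi i\rho)$.
\end{corollary}
\begin{Proof}
Every morphism to $S$ is exact. Let $t\in\ov M_Y$ be the image of $1\in\N$, and let $d_y$ be the largest integer dividing $t$ in $\ov M_y^{gp}$. We have $V=\C[\ov M]/(x^t)$. By saturation, $V_\lambda=0$ unless $\lambda\in\mathbb Q\cap[0,1)$. In that case $V_\lambda$ is the extension by zero of the constant sheaf $\C$ from the open set where $\lambda d_y\in\Z$. The group $\Gamma_y=d_y\Gamma$ acts trivially on $H^\bullet(\wt Y_y,\C)$. So the eigenvalue $e^{-2\pi i\lambda}$ does not occur there at the other points $y$, and $H^n(\wt Y,V_\lambda)^{(\lambda)}=H^n(\wt Y,\C)^{(\lambda)}$. For the same reason $H^n(\wt Y,\C)$ is the sum of these spaces. Now apply Theorem \ref{rel}.
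\end{Proof}

\begin{corollary}\label{regthm}
Let $f\colon Y\to S$ be a proper log smooth morphism of ideally log smooth fs log schemes, and let $E$ be a coherent $\cO_Y$-module with a regular integrable connection. Then the Gauss-Manin connection on $G=R^nf_*(E\otimes\omega^\bullet_{Y/S})$ is regular.
\end{corollary}
\begin{Proof}
\'Etale locally along a log stratum $B$, with ideal $\fm$, the subscheme $S_k$ defined by $\fm^k$ has the form $B\times\Spec(\C[Q]/(K))$. We must show that $G/\fm G$ is regular on a dense open subset of $B$. By the theorem on formal functions it is, for large $k$, a subquotient of $R^nf_*((E/\fm^kE)\otimes\omega^\bullet_{Y/S})$. As $f$ is log smooth, this is the sheaf $G^n$ attached to $Y\times_SS_k\to S_k$. The proof of Theorem \ref{rel}, (1) uses exactness only through Proposition \ref{finite}. Here the conclusion of that proposition holds automatically: by properness every $G^b$ is a coherent connection on $B$, so its horizontal endomorphisms form a finite dimensional algebra. Hence $G^n$ is generically regular.
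\end{Proof}

\begin{remark}\label{sharp2}
{\rm Exactness and genericity are both needed in Theorem \ref{rel}. For the morphism $\pt_{\N^2}\to\pt_{\N^2}$ given by $(t_1,t_2)=(x,xy)$, which is not exact, and for $E=\cO$, we have $G^0=\C[[y]]$. For the inclusion of the origin in $B=\Spec\C[t]$, the sheaf $G^0$ is supported at the origin, with stalk $\C[[t]]$.}
\end{remark}

\end{document}
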